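\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sign}{\operatorname{sign}}
\numberwithin{equation}{section}

\title{Maximally dissipative mixing solutions for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every smooth periodic or closed interface we show that the incompressible porous media equation has weak solutions with the largest possible initial rate of dissipation. To leading order in time they all have the same coarse-grained density: a linear mixing zone on the Rayleigh--Taylor unstable arcs, opening at an explicit speed, and no mixing on the stable arcs. Wherever an unstable interface is tilted, this speed lies strictly between that of Otto's relaxation and that of maximal growth. The proof combines a sharp differential inequality, valid for all subsolutions, with contour dynamics and convex integration.
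\end{abstract}

\tableofcontents

\section{Introduction and the main theorem}

Let $\Om=\mathbb{T}\times\R$ and $e=(0,1)$. With the physical constants set to one, the incompressible porous media (IPM) system for a density $\rho$ and a velocity $u$ is
\begin{equation}\label{ipm}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \nabla\cdot u=0,\qquad u=-\nabla p-\rho e\qquad\text{in }\Om .
\end{equation}
In the Muskat problem the initial density $\rho_0$ equals $1$ on one side of a curve $\Gamma$ and $-1$ on the other. In this paper $\Gamma$ is any smooth embedded closed curve in $\Om$. It may be a periodic graph, it may overhang, or it may bound a bubble. Let $\nu$ be the unit normal pointing into the heavy fluid, and let $\theta\in[0,\pi]$ be the angle between $\nu$ and $e$. The interface is Rayleigh--Taylor unstable where $\theta<\pi/2$ and stable where $\theta>\pi/2$.

In the unstable case the contour equation is ill-posed in Sobolev spaces \cite{CG}, but \eqref{ipm} has weak solutions in which the fluids mix in a zone around the interface. They were found by Sz\'ekelyhidi \cite{Sz} for the flat interface, after \cite{CFGa}, and by Castro, C\'ordoba and Faraco \cite{CCF} for graphs. See \cite{FS,NS} for other constructions, \cite{CFM} for bubbles and turned interfaces, and \cite{Me,LM} for different viscosities. Each of these solutions oscillates around a coarse-grained state, called a subsolution. Subsolutions are far from unique, and mixing zones can be opened even in the stable regime \cite{CCF,FS}.

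For the flat unstable interface one subsolution stands out, the linear profile $\rho=x_2/2t$ in $|x_2|<2t$. It is the entropy solution given by Otto's relaxation \cite{Ot2}, it has the fastest growth among one-dimensional subsolutions \cite{Sz}, and it releases the most potential energy \cite{Ot1,MO}. The main open question raised in \cite{CCF} is to find selection criteria which agree in the same way for an arbitrary interface. Castro, Faraco and Gebhard \cite{CFGe} proposed maximal dissipation of potential energy. Maximizing over the flux with the density frozen, they recovered Otto's law
\begin{equation}\label{otto}
\pa_t\rho+\nabla\cdot(\rho u+\rho^2e)=0,
\end{equation}
and they constructed entropy solutions of \eqref{otto} for analytic unstable graphs. This leaves open which solutions of \eqref{ipm} actually dissipate the most, whether such solutions exist, and whether they look alike. We answer these questions at the onset of mixing, for every $\Gamma$.

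Near $\Gamma$ we use coordinates $x=X(s,\eta)$. Here $s$ is arclength and $X(s,\eta)$ is the point at signed distance $\eta+O(\eta^2)$ along $\nu(s)$, the correction being chosen so that $dx=ds\,d\eta$. Let $V=u(\cdot,0)\cdot\nu$ be the initial normal velocity. Let $\rho^*(t)$ be the two-phase density with interface $\Gamma_t=\{\eta=tV(s)\}$, and let $u^*(t)$ be the velocity given by Darcy's law for $\rho^*(t)$. For a solution or subsolution $\rho$ put
\begin{equation}\label{defG}
E(t)=\int_\Om(\rho-\rho_0)x_2\,dx,\qquad G(t)=-E(t)-\int_0^t\|u^*\|_{L^2}^2\,dt',\qquad
\cD(\rho)=\liminf_{t\to0}\frac{G(t)}{t^2}.
\end{equation}
The term subtracted in $G$ does not depend on $\rho$, and we will see that always $G=O(t^2)$. Thus $\cD$ compares the released energies at the first order at which they can differ, in the spirit of Dafermos' rate criterion \cite{Da}.

Given a function $c\ge0$ on $\Gamma'\subset\Gamma$, we say that $\rho$ \emph{opens with speed $c$ on $\Gamma'$} if, as $t\to0$,
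\[
\rho\big(X(s,tV(s)+tY),t\big)\ \overset{*}{\rightharpoonup}\ R_{c}(s,Y):=\max\{-1,\min\{1,Y/c(s)\}\}\qquad\text{in }L^\infty_{loc}(\Gamma'\times\R).
\]
Where $c=0$ we read $R_c=\sign Y$. For $\theta<\pi/2$ let $\alpha\in[0,\pi/2-\theta)$ be the unique solution of
\begin{equation}\label{alpha}
\tan\alpha+\tan(\theta+\alpha)=2\tan(\theta-\alpha),
\end{equation}
and define
\[
c_*=\cos\theta+\cos(\theta-2\alpha),\qquad k=c_*(\cos^2\alpha-\sin^2\theta).
\]
For $\theta\ge\pi/2$ set $c_*=k=0$. Finally let $\cD_*=\frac23\int_\Gamma k\,ds$.

\begin{thm}\label{main}
Let $\Gamma$ be a smooth embedded closed curve in $\Om$, and consider the initial density $\rho_0$.
\begin{itemize}
\item[(i)] Every subsolution, and in particular every weak solution, satisfies $\cD(\rho)\le\cD_*$.
\item[(ii)] There is a weak solution with $\cD(\rho)=\cD_*$. Unless $\Gamma$ is a horizontal line with the heavy fluid below, there are infinitely many mixing solutions with this property.
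\item[(iii)] If a subsolution satisfies $\cD(\rho)=\cD_*$, then $G(t)/t^2\to\cD_*$ and $\rho$ opens with speed $c_*$ on $\{\theta\ne\pi/2\}$.
\end{itemize}
\end{thm}

No regularity, symmetry or entropy condition is assumed in (i) and (iii). The criterion by itself decides where the fluids mix, that the profile is linear, and how fast it opens.

The criterion of maximal growth can be solved in the same way. Let $y=\eta-tV(s)$ near $\Gamma$. Extend it to a smooth function on $\Om$ with the sign of $\rho^*$, nonzero away from $\Gamma_t$ and constant for large $\pm x_2$. To leading order $|y|$ is the distance to $\Gamma_t$, so the spreading of the fluids is measured by
\[
M(t)=\int_\Om|\rho-\rho^*|\,|y|\,dx .
\]

\begin{thm}\label{growth}
Every subsolution satisfies
\[
\limsup_{t\to0}\frac{M(t)}{t^2}\le M_*:=\frac13\int_\Gamma(1+\cos\theta)^2\,ds .
\]
If $M(t)/t^2\to M_*$, then $\rho$ opens with speed $1+\cos\theta$ on $\Gamma$. The constant $M_*$ is the best possible among weak solutions, and it is attained if $\nu\neq-e$ on $\Gamma$.
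\end{thm}

Otto's law opens the zone with normal speed $2\cos\theta$, and
\begin{equation}\label{three}
2\cos\theta<c_*<1+\cos\theta\qquad\text{for }0<\theta<\pi/2 .
\end{equation}
So for these criteria the agreement hoped for in \cite{CCF} is special to the flat interface.

\begin{thm}\label{compare}
Suppose that $0<\theta<\pi/2$ somewhere on $\Gamma$.
\begin{itemize}
\item[(i)] No subsolution satisfies both $\cD(\rho)=\cD_*$ and $M(t)/t^2\to M_*$.
\item[(ii)] If $\Gamma$ is an analytic graph with the heavy fluid on top, the solutions of theorem \ref{main}(ii) have strictly less potential energy than the entropy solution of \eqref{otto} constructed in \cite{CFGe}, for all small $t>0$.
\item[(iii)] For every subsolution there is a mixing solution which has strictly less potential energy along a sequence of times $t_j\to0$.
\end{itemize}
\end{thm}

\begin{rem}
The gap in \eqref{three} is not small. For $\theta=\pi/4$ the three speeds are about $1.41$, $1.59$ and $1.71$. As $\theta\nearrow\pi/2$ the ratio $c_*/(2\cos\theta)$ tends to $4/3$. Otto's flux is the best one for a given density, but on a tilted interface it pays to turn part of the flux towards the normal, because a wider zone dissipates more afterwards.
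\end{rem}

\begin{rem}
The selection obtained here is asymptotic. We do not prove that a criterion determines the subsolution exactly on a time interval, and theorem \ref{compare}(iii) shows that minimizing the energy at all small times is impossible. We do not address the uniqueness of entropy solutions of \eqref{otto}, nor the case of different viscosities.
\end{rem}

Let us describe the method. The flux of a subsolution is $\rho u-(1-\rho^2)z$, where $z$ is free in a disc. For a linear profile of half-width $w$ around a straight line, and constant $z$, one finds per unit length
\[
w'=2z\cdot\nu,\qquad G'=\tfrac43\,w\,(z\cdot e-\sin^2\theta).
\]
This suggests maximizing $(z\cdot\nu)(z\cdot e-\sin^2\theta)$, which leads to \eqref{alpha}. The difficulty is that a general solution need not resemble any profile. It may form fingers at the scale of the zone, and these create their own velocity and flux. We add to $G$ a weighted version of $M$, the weight being a Lagrange multiplier. The contribution of the fingers then becomes a perfect square with a good sign, up to a commutator. This gives a monotonicity formula in $\log t$, from which both the bound and the rigidity follow. For existence we build subsolutions with a prescribed $z$. Near the points where $\nu=-e$ no zone can open, and there we solve a parabolic equation for a sharp interface.

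Several ingredients have antecedents. For the flat interface, the comparison between mixing and a first moment is due to Otto \cite{Ot1}, see also \cite{MO}. Distance-weighted errors are used for other interface problems in \cite{FH}. Absorbing the error of an approximate pseudointerface in the flux is an idea of \cite{FS}, and matching a mixing zone with a classical stable arc was first achieved in \cite{CFM}. The number $1+\cos\theta$ appears in \cite[Section 6]{CCF} as the limiting speed of a one-dimensional ansatz. Initial dissipation rates have been optimized within families of subsolutions for vortex sheets \cite{MS} and for the flat Boussinesq interface \cite{GK}. Theorem \ref{compare}(ii) is analogous to the result of \cite{CK} for compressible Euler.

Section \ref{sdef} contains the definitions and the pointwise optimization. In section \ref{shp} we recall the h-principle and reduce theorems \ref{main} and \ref{growth} to statements on subsolutions. These are proved in sections \ref{sbound} and \ref{sconstr}. Section \ref{scomp} proves theorem \ref{compare} and discusses the stable regime. Three lemmas on the velocity are left to the appendix.

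\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $\nabla^\perp=(-\pa_2,\pa_1)$. The unit tangent $\tau$ is chosen so that $(\tau,\nu)$ is positively oriented. Then $(\tau\cdot e)^2=\sin^2\theta$. We fix a closed tubular neighbourhood $\cN$ of $\Gamma$ in which the coordinates $(s,\eta)$ are defined and $y=\eta-tV$. Functions on $\Gamma$ are regarded as functions of $s$ in $\cN$. Nonnegative Lipschitz weights are further extended to nonnegative Lipschitz functions on $\Om$, constant for large $\pm x_2$, and constants are extended by constants. For such a weight,
\[
M_\lambda(t)=\int_\Om\lambda\,|\rho-\rho^*|\,|y|\,dx .
\]
The time $t>0$ is always small, and identities involving time derivatives hold for almost every $t$.

\section{The concept of subsolution and the optimal flux}\label{sdef}

Let $\mathbb{P}$ be the Leray projection in $L^2(\Om)$ and let $\cT g=-\mathbb{P}(ge)$. This is the Fourier multiplier $\xi_2\xi/|\xi|^2-e$. Its components are self-adjoint, it annihilates functions of $x_2$, and
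\begin{equation}\label{TT}
\int\cT g\cdot\cT h=-\int g\,e\cdot\cT h .
\end{equation}
If $g$ has compact support, $\cT g$ decays exponentially and $e\cdot\cT g$ has zero mean on horizontal lines. Let $\rho_\infty$ be a bounded function of $x_2$ which equals $\rho_0$ for large $|x_2|$, and let
\[
D=\{z\in\R^2:\ |z-e/2|\le1/2\}.
\]

\begin{defi}
A \emph{subsolution} is a pair of measurable functions $\rho\in[-1,1]$, $z\in D$ on $\Om\times(0,T)$ such that $\rho=\rho_\infty$ for large $|x_2|$ and
\begin{equation}\label{sub}
\pa_t\rho+\nabla\cdot\big(\rho u-(1-\rho^2)z\big)=0,\qquad u=\cT(\rho-\rho_\infty),\qquad\rho(0)=\rho_0
\end{equation}
in the sense of distributions. It is \emph{strict} if there is a bounded open set $U\subset\Om\times(0,T)$ such that $|\rho|=1$ a.e.\ outside $U$, while in $U$ the functions $\rho,u,z$ are bounded and continuous, $|\rho|<1$ and $z\in\operatorname{int}D$.

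A \emph{weak solution} is a subsolution with $|\rho|=1$ a.e. It is a \emph{mixing solution} if there is a nonempty open set in every ball of which $\rho$ takes both values on sets of positive measure.
\end{defi}

The constraint $z\in D$ is the closure of the hull computed in \cite{Sz}. We always take the representative of $\rho$ which is weakly continuous in time. Otto's law \eqref{otto} is the choice $z=e$.

For $b\in\R^2\setminus\{0\}$ the maximum of $z\cdot b$ over $D$ is
\[
\beta(b)=\tfrac12(b\cdot e+|b|),
\]
and it is attained only at $z=\frac12(e+b/|b|)$.

\begin{lemma}\label{mult}
There is a Lipschitz function $\lambda_*\ge0$ of $\cos\theta$, vanishing only at $\theta=\pi/2$, with the following property. Let $b=e+\lambda_*\nu$, $z_*=\frac12(e+b/|b|)$ and $\gamma=\beta(b)-\sin^2\theta$. Then
\[
2z_*\cdot\nu=c_*,\qquad \gamma=\lambda_*c_*,\qquad c_*(z_*\cdot e-\sin^2\theta)=\tfrac12\gamma c_*=k .
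\]
If $\theta\ge\pi/2$, then $z_*=(\tau\cdot e)\tau$. If $\theta<\pi/2$, then $z_*$ is the only maximizer of $2(z\cdot\nu)(z\cdot e-\sin^2\theta)$ in $D\cap\{z\cdot\nu\ge0\}$. Moreover \eqref{three} holds, and $z_*\neq e$ for $0<\theta<\pi/2$.
\end{lemma}

\begin{proof}
Write $a=\cos\theta$. If $a\le0$ take $\lambda_*=-2a$. Then $|b|=1$, $\gamma=0$ and $z_*=e-a\nu$.

Let $a>0$ and $\beta(\lambda)=\beta(e+\lambda\nu)$. This function is convex, and $\beta'\ge a$ for $\lambda\ge0$. Hence $F=\beta-\sin^2\theta-2\lambda\beta'$ has negative derivative and decreases from $F(0)=a^2$ to $-\infty$. Let $\lambda_*$ be its zero, which is smooth in $a\in(0,1]$. As a function of $(\ell,a)$, the quotient $F(a\ell)/a^2$ is smooth up to $a=0$, where it equals $1-\ell-\frac34\ell^2$. So $\lambda_*=\frac23a+O(a^2)$ is Lipschitz.

Put $c=2z_*\cdot\nu=2\beta'(\lambda_*)$. The equation $F=0$ says that $\gamma=\lambda_*c$. Every $z\in D$ satisfies
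\[
(z\cdot e-\sin^2\theta)+\lambda_*z\cdot\nu\le\gamma ,
\]
with equality only at $z_*$, where both summands equal $\gamma/2>0$. By the inequality of arithmetic and geometric means, $z_*$ is the only maximizer of their product.

Let $2\alpha$ be the angle from $e$ to $b$. Then $0<\alpha<\theta/2$ if $\theta>0$, and
\[
c=2\cos\alpha\cos(\theta-\alpha)=\cos\theta+\cos(\theta-2\alpha),\qquad
z_*\cdot e-\sin^2\theta=\cos^2\alpha-\sin^2\theta=\cos(\theta+\alpha)\cos(\theta-\alpha).
\]
The logarithmic derivative of the product in $\alpha$ vanishes, and this is \eqref{alpha}. Thus $c=c_*$, and \eqref{three} follows from $0<\alpha<\theta/2$.
\end{proof}

\section{H-principle: from subsolutions to solutions with the same rates}\label{shp}

We use the h-principle of Sz\'ekelyhidi \cite[Section 3 and Appendix]{Sz}, with the mixing property of \cite[Section 3]{CCF}, in its local form.

\begin{thm}\label{hp}
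Let $U$ be a bounded open set of space-time. Let $\bar\rho,\bar u,z$ be bounded and continuous in $U$, with $|\bar\rho|<1$ and $z\in\operatorname{int}D$, and let $\bar m=\bar\rho\bar u-(1-\bar\rho^2)z$. Then there is a sequence $(\rho'_n,u_n',m_n')\overset{*}{\rightharpoonup}0$ in $L^\infty$, vanishing outside $U$ and solving
\[
\pa_t\rho_n'+\nabla\cdot m_n'=0,\qquad\nabla\cdot u_n'=0,\qquad\nabla^\perp\cdot(u'_n+\rho'_ne)=0\qquad\text{in }\Om\times\R,
\]
such that $|\bar\rho+\rho'_n|=1$ and $\bar m+m_n'=(\bar\rho+\rho'_n)(\bar u+u_n')$ a.e.\ in $U$. Moreover $\bar\rho+\rho_n'$ takes both values in every ball of $U$.
\end{thm}

\begin{lemma}\label{close}
If $\bar\rho$ is a strict subsolution with $U\ne\emptyset$, there are infinitely many mixing solutions such that $|E-\bar E|+|M-\bar M|\le t^3$ for all small $t$.
\end{lemma}

\begin{proof}
Since $|\rho|\le1$ we have $|\rho-\rho^*||y|=(\rho^*-\rho)y$. So $E$ and $M$ are affine in $\rho$, with the smooth weights $\varphi=x_2$ and $\varphi=-y$. Apply theorem \ref{hp} in each set $U\cap\{2^{-j-1}T<t<2^{-j}T\}$. The functions $t\mapsto\int\rho'_n\varphi\,dx$ are uniformly Lipschitz, by the linear equation, and tend to zero weakly. Hence they tend to zero uniformly. Choose $n=n_j$ so large that they are at most $\frac12(2^{-j-1}T)^3$, and add all these perturbations to $\bar\rho$. Since $u_n'=\cT\rho_n'$, the result is a mixing solution for $t>0$. It attains the initial data because $|U\cap\{t=t_0\}|$ is bounded, the flux is bounded in $L^\infty_tL^2_{loc}$, and the perturbations can also be taken so small weakly that $\rho(t)-\bar\rho(t)\rightharpoonup0$ as $t\to0$. There are infinitely many choices of the $n_j$.
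\end{proof}

\noindent\emph{Proof of theorems \ref{main} and \ref{growth}.}
The upper bounds and the rigidity statements are theorems \ref{boundE} and \ref{boundM}. For existence we apply theorem \ref{constr}, which gives a strict subsolution for each admissible field $z^\sharp$, and then lemma \ref{close}.

For theorem \ref{main}(ii), let $z^\sharp=z_*$ where $\theta\le\pi/2$. Where $\theta\ge\pi/2$ let $z^\sharp$ be $z_*=(\tau\cdot e)\tau$ multiplied by a Lipschitz factor in $[\frac12,1]$, equal to $1$ at $\theta=\pi/2$ and to $\frac12$ for $\cos\theta\le-\frac12$. Then $2z^\sharp\cdot\nu=c_*$, and \eqref{rates} gives $G'=\frac43t\int_\Gamma k\,ds+o(t)$. Thus $G/t^2\to\cD_*$. If $\nu\not\equiv-e$, the set $U$ is nonempty for small $\iota$. If $\nu\equiv-e$, the stationary solution has $G=0=\cD_*$.

For theorem \ref{growth}, let $z^\sharp=\frac12(e+\nu)$ where $1+\cos\theta\ge7\iota$, and interpolate to $\frac12(\tau\cdot e)\tau$ where $1+\cos\theta\le6\iota$. By \eqref{rates}, $\lim M/t^2\ge M_*-C\iota^2$. If $\nu\neq-e$ on $\Gamma$ and $\iota$ is small, no interpolation is needed and the limit is $M_*$.\hfill$\Box$

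\section{A priori estimates for an arbitrary subsolution}\label{sbound}

In this section $(\rho,z)$ is any subsolution. We set
\[
\delta=\rho-\rho^*,\qquad v=u-u^*=\cT\delta .
\]
Because $|\rho|\le1=|\rho^*|$,
\begin{equation}\label{alg}
\delta\rho^*=-|\delta|,\qquad 1-\rho^2=2|\delta|-\delta^2 .
\end{equation}

\subsection{The evolution of the energy and of the moments}

By lemma \ref{sharp}, $u^*$ is smooth up to $\Gamma_t$ on each side and depends smoothly on $t$. Its normal component is continuous across $\Gamma_t$, and its jump is $-2(\tau\cdot e)\tau+O(t)$. Therefore
\begin{equation}\label{ustar}
\pa_ty+u^*\cdot\nabla y=O(t+|y|),\qquad u^*\cdot e=\phi-\rho^*\sin^2\theta\,\mathbf 1_{\cN}+O(t+|y|),
\end{equation}
for some $\phi\in C_c^\infty(\Om)$. In particular $\pa_t\rho^*+\nabla\cdot(\rho^*u^*)$ is a measure of mass $O(t)$ on $\Gamma_t$. Subtracting it from \eqref{sub} gives
\begin{equation}\label{weak}
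\frac{d}{dt}\int\delta\varphi=\int\delta(\pa_t\varphi+u^*\cdot\nabla\varphi)+\int\big(\delta v+\rho^*v-(1-\rho^2)z\big)\cdot\nabla\varphi+O\big(t\sup_{\Gamma_t}|\varphi|\big)
\end{equation}
for every Lipschitz $\varphi$ which is constant for large $\pm x_2$.

\begin{lemma}\label{basic}
We have $M\le Ct^2$ and $\|\delta\|_1\le Ct$. For every weight $\lambda$,
\begin{align}
M_\lambda'&=\int_\cN\lambda\big(-\delta v+(1-\rho^2)z\big)\cdot\nu+O(t^{3/2}),\label{Mp}\\
G'&=\int_\cN\Big[\big(-\delta v+(1-\rho^2)z\big)\cdot e-2|\delta|\sin^2\theta\Big]+O(t^{3/2}).\label{Gp}
\end{align}
In particular $G'=O(t)$.
\end{lemma}

\begin{proof}
Take $\varphi=\lambda y$ in \eqref{weak}, so that $\int\delta\varphi=-M_\lambda$. The last term vanishes, and so does
\[
\int\rho^*v\cdot\nabla(\lambda y)=\int v\cdot\nabla(\lambda|y|).
\]
For $\lambda=1$ we get $M'\le C\|\delta\|_1$, because $\|v\|_2^2\le\|\delta\|_2^2\le2\|\delta\|_1$. Splitting $\Om$ at $|y|=\sqrt M$ shows that $\|\delta\|_1\le C\sqrt M$. Since $M(0)=0$, the first two bounds follow. They imply
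\[
\|\delta\|_2+\|v\|_2\le Ct^{1/2},\qquad\|\delta y\|_2\le Ct .
\]
Now \eqref{Mp} follows from \eqref{ustar} and $\nabla(\lambda y)=\lambda\nu\mathbf 1_\cN+O(t+|y|)$.

Testing \eqref{sub} with $x_2$ and using \eqref{TT} gives $-E'=\|u\|_2^2+\int(1-\rho^2)z\cdot e$. By \eqref{TT} again,
\[
\|u\|_2^2=\|u^*\|_2^2-2\int\delta\,u^*\cdot e-\int\delta\,v\cdot e .
\]
By \eqref{ustar} and \eqref{alg}, the middle term is $-2\int\delta\phi-2\int_\cN|\delta|\sin^2\theta+O(t^2)$. For $\varphi=\phi$ the right-hand side of \eqref{weak} is $O(t^{1/2})$, so $\int\delta\phi=O(t^{3/2})$. Finally the part of $\delta$ outside $\cN$ is $O(t^2)$ in $L^1$ and $O(t)$ in $L^2$. This proves \eqref{Gp}.
\end{proof}

Call $H(s,Y)$ a \emph{profile} if it is bounded, has compact support, and $s\mapsto H(s,\cdot)$ is Lipschitz with values in $L^1(\R)$. We write $H_t(x)=H(s,y/t)$. For a Lipschitz function $\omega\ge0$ on $\Gamma$, the function $R_\omega-\sign Y$ is a profile, and we set
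\[
\delta_\omega=(R_\omega-\sign Y)_t=-\sign(y)\Big(1-\frac{|y|}{t\omega}\Big)_+ .
\]

\begin{lemma}\label{linear}
Suppose that $\delta$ is supported in $\{|y|\le Ct\}$ and that
\[
\|\delta-\delta_\omega\|_1+\int_\cN(1-\rho^2)|z-z^\sharp|=o(t),
\]
where $\omega(s,t)$ and $z^\sharp(s,t)$ are bounded and $\omega$ is Lipschitz in $s$ uniformly in $t$. Then
\begin{equation}\label{rates}
G'=\frac43\,t\int_\Gamma\omega\,(z^\sharp\cdot e-\sin^2\theta)\,ds+o(t),\qquad M=\frac{t^2}{3}\int_\Gamma\omega^2ds+o(t^2).
\end{equation}
\end{lemma}

\begin{proof}
By lemma \ref{thin}, $-\int\delta v\cdot e=\int\delta_\omega^2\sin^2\theta+o(t)$. By \eqref{Gp} and \eqref{alg}, $G'=\int(1-\rho^2)(z^\sharp\cdot e-\sin^2\theta)+o(t)$. It remains to integrate the linear profile in $y$.
\end{proof}

\subsection{The main inequality}

Fix $\kappa\in\{0,1\}$ and Lipschitz functions $\lambda,\mu,\omega\ge0$ on $\Gamma$ such that
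\begin{equation}\label{param}
b:=\kappa e+\lambda\nu\neq0,\qquad\gamma:=\beta(b)-\kappa\sin^2\theta=\mu\,\omega .
\end{equation}
For functions supported in $\cN$ consider the symmetric form
\[
B(g,h)=\int\beta(b)\,gh+\frac12\int\big(g\,b\cdot\cT h+h\,b\cdot\cT g\big).
\]
It has two properties. Let $g,h$ be uniformly bounded, with $L^1$ norms $O(t)$. First, lemma \ref{garding} gives a bounded operator $\cQ$ on $L^2$ such that
\begin{equation}\label{B1}
B(g,h)=\int\cQ g\cdot\cQ h+O(t^{5/4}).
\end{equation}
Second, for every profile $H$,
\begin{equation}\label{B2}
B(g,H_t)=\int\gamma\,gH_t+O(t^{3/2}).
\end{equation}
To see \eqref{B2}, write $\int H_t\,b\cdot\cT g=\sum_i\int g\,\cT_i(b_iH_t)$, apply lemma \ref{thin} to the profiles $H$ and $b_iH$, and note that $(\tau\cdot e)(\tau\cdot b)=\kappa\sin^2\theta$.

Let $\tilde\delta=\delta\mathbf 1_\cN$ and define the deficit
\[
\cZ(t)=\|\cQ(\tilde\delta-\delta_\omega)\|_2^2+2\int\mu|\delta|\Big(\frac{|y|}t-\omega\Big)_+ .
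\]
By lemma \ref{basic}, $0\le\cZ\le Ct$.

\begin{lemma}\label{key}
Under the assumption \eqref{param},
\begin{equation}\label{ineq}
\kappa G'+M_\lambda'+\cZ\le\frac2tM_\mu+\frac{2t}3\int_\Gamma\gamma\,\omega\,ds+Ct^{5/4},
\end{equation}
\begin{equation}\label{mom}
\Big|\frac{M_\mu}{t^2}-\frac13\int_\Gamma\gamma\,\omega\,ds\Big|\le C\big(\sqrt{\cZ/t}+t^{1/4}\big).
\end{equation}
If $\int_{t/2}^t\cZ(t')\,t'^{-2}\,dt'\to0$ as $t\to0$, then $\rho$ opens with speed $\omega$ on $\{\mu>0\}$.
\end{lemma}

\begin{proof}
Add $\kappa$ times \eqref{Gp} to \eqref{Mp}, and use $(1-\rho^2)z\cdot b\le\beta(b)(2|\delta|-\delta^2)$. Since $\|\delta-\tilde\delta\|_2=O(t)$,
\[
\kappa G'+M_\lambda'\le2\int\gamma|\tilde\delta|-B(\tilde\delta,\tilde\delta)+O(t^{3/2}).
\]
Expanding around $\delta_\omega$ with \eqref{B1} and \eqref{B2},
\[
B(\tilde\delta,\tilde\delta)=\|\cQ(\tilde\delta-\delta_\omega)\|_2^2+2\int\gamma\,\tilde\delta\,\delta_\omega-\int\gamma\,\delta_\omega^2+O(t^{5/4}).
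\]
The last integral equals $\frac{2t}3\int_\Gamma\gamma\omega\,ds$. As $\delta$ and $\delta_\omega$ have the same sign and $\gamma=\mu\omega$,
\[
2\int\gamma\big(|\tilde\delta|-\tilde\delta\delta_\omega\big)\le2\int\mu|\delta|\min\Big\{\omega,\frac{|y|}t\Big\}=\frac2tM_\mu-2\int\mu|\delta|\Big(\frac{|y|}t-\omega\Big)_+ .
\]
This proves \eqref{ineq}.

For a profile $H$, \eqref{B2}, \eqref{B1} and $\|\cQ H_t\|_2\le Ct^{1/2}$ give
\begin{equation}\label{test}
\Big|\frac1t\int\gamma(\delta-\delta_\omega)H_t\Big|\le C_H\big(\sqrt{\cZ/t}+t^{1/4}\big).
\end{equation}
Let $K=2\sup\omega+1$. Where $|y|>Kt$ we have $|y|/t\le2(|y|/t-\omega)$. Hence
\[
\frac{M_\mu}t=\int_{|y|\le Kt}\mu|\delta|\min\Big\{\omega,\frac{|y|}t\Big\}+O(\cZ)=-\int\gamma\,\delta H_t+O(\cZ),\qquad H=R_\omega\mathbf 1_{|Y|\le K}.
\]
Since $-\int\gamma\,\delta_\omega H_t=\frac t3\int_\Gamma\gamma\omega\,ds$, \eqref{mom} follows from \eqref{test}.

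For the last claim, let $H$ be smooth and compactly supported in one of the open sets $\{\gamma>0\}$ and $\{\mu>0,\ |Y|>\omega\}$. These cover $\{\mu>0\}\times\R$ up to a null set. Put $I(t)=t^{-1}\int(\delta-\delta_\omega)H_t$. In the first case \eqref{test}, applied to $H/\gamma$, bounds $|I|$ by $C(\sqrt{\cZ/t}+t^{1/4})$. In the second case $|I|\le C\cZ/t$ directly. So the mean of $|I|$ over $(t/2,t)$ tends to zero.

For $\varphi=H_t$ every term on the right of \eqref{weak} is $O(1)$, because $|\pa_t\varphi|+|\nabla\varphi|\le C/t$ and $\|\nabla\varphi\|_2\le Ct^{-1/2}$. Therefore $|tI'|\le C$, and $I(t)\to0$. As $\rho$ is bounded, this gives the weak-$*$ convergence.
\end{proof}

\subsection{Sharp bounds and rigidity}

\begin{thm}\label{boundE}
Parts (i) and (iii) of theorem \ref{main} hold.
\end{thm}

\begin{proof}
Take $\kappa=1$, $\lambda=\mu=\lambda_*$ and $\omega=c_*$. By lemma \ref{mult}, \eqref{param} holds and $\frac13\int_\Gamma\gamma\omega\,ds=\cD_*$. Set
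\[
L(t)=\frac{G+M_{\lambda_*}}{t^2},\qquad d(t)=\frac G{t^2}-\cD_* .
\]
Both are bounded, by lemma \ref{basic}. When we differentiate $L$ and use \eqref{ineq}, the moments cancel, and we obtain the monotonicity formula
\begin{equation}\label{mono}
tL'\le-2d-\frac{\cZ}t+Ct^{1/4}.
\end{equation}
If $\liminf_{t\to0}d>0$, then $L\to+\infty$ as $t\to0$. This is impossible, so $\cD(\rho)\le\cD_*$.

Suppose now that $\liminf_{t\to0}d=0$, and let $P=2|d|+\cZ/t$. By \eqref{mono} and \eqref{mom},
\[
tL'\le-P+o(1),\qquad|L-2\cD_*|\le C\sqrt P+o(1).
\]
So for each $\ep>0$ there are $c,t_\ep>0$ such that $tL'\le-c$ whenever $t<t_\ep$ and $|L-2\cD_*|\ge\ep$. If $L(t_1)>2\cD_*+\ep$ for some $t_1<t_\ep$, then $L\to+\infty$ as $t\to0$, which is impossible. If $L(t_1)<2\cD_*-\ep$, then $L(t_\ep)\le L(t_1)-c\log(t_\ep/t_1)$, which is impossible for small $t_1$.

Hence $L\to2\cD_*$, and consequently $\int_{t/2}^tP\,dt'/t'\to0$. Since $|td'|\le C$, we get $d\to0$. Lemma \ref{key} shows that $\rho$ opens with speed $c_*$ on $\{\lambda_*>0\}=\{\theta\neq\pi/2\}$.
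\end{proof}

\begin{thm}\label{boundM}
The bound and the rigidity statement of theorem \ref{growth} hold.
\end{thm}

\begin{proof}
Take $\kappa=0$, $\lambda=1$, $\mu=\frac12$ and $\omega=1+\cos\theta$. Then $b=\nu$ and \eqref{param} holds. Inequality \eqref{ineq} reads $(M/t)'+\cZ/t\le M_*+Ct^{1/4}$. Since $M/t\to0$,
\[
\frac{M(t)}{t^2}+\frac1t\int_0^t\frac{\cZ}{t'}\,dt'\le M_*+Ct^{1/4}.
\]
This gives the bound. If $M/t^2\to M_*$, the last claim of lemma \ref{key} applies.
\end{proof}

\section{Constructing a subsolution with a prescribed flux}\label{sconstr}

Fix $0<\iota<1/12$ and put $r(s)=(1+\cos\theta)/\iota$.

\begin{thm}\label{constr}
Let $z^\sharp:\Gamma\times(0,1]\to D$ be continuous, and Lipschitz in $s$ uniformly in $t$. Assume that $z^\sharp\cdot\nu\ge0$, and that $z^\sharp=\frac12(\tau\cdot e)\tau$ where $r\le6$. Then for some $T>0$ there is a strict subsolution which satisfies the hypotheses of lemma \ref{linear}, and hence \eqref{rates}, with
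\[
\omega(s,t)=\frac2t\int_0^tz^\sharp\cdot\nu\,dt' .
\]
The set $U$ is nonempty if $r>1$ somewhere.
\end{thm}

We write $O^*(t^j)$ for $O(t^j|\log t|^C)$, and $h^k$ for the little H\"older space $h^{k,1/2}$. For functions of $\xi\in[-1,1]$ we put $\langle\cdot\rangle=\frac12\int_{-1}^1\cdot\,d\xi$.

\subsection{Part 1. The ansatz}

We first make the field smooth and move it inside the disc. Let $z^0=\frac12e+(\frac12-\frac\iota4)\nu$ and $\sigma=|\log t|^{-1/10}$. With a standard mollifier $j$ in $s$, define
\[
z^\flat=(1-\sigma)\,j_{\sigma^2}*z^\sharp+\sigma z^0 .
\]
Then $z^\flat=z^\sharp+o(1)$ uniformly, and
\begin{equation}\label{flat}
\|z^\flat\|_{C^5}\le C|\log t|,\qquad\operatorname{dist}(z^\flat,\R^2\setminus D)\ge c\sigma,\qquad z^\flat\cdot\nu\ge c\sigma\ \text{ where }r\ge1 .
\end{equation}
Choose four smooth functions of $r$ with values in $[0,1]$:
\begin{itemize}
\item $p=0$ for $r\le1$, $p>0$ for $r>1$, and $p=1$ for $r\ge2$;
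\item $\chi=1$ for $r\le2$ and $\chi=0$ for $r\ge3$;
\item $\chi_1=1$ for $r\le3$ and $\chi_1=0$ for $r\ge4$;
\item $q=0$ for $r\le5$ and $q=1$ for $r\ge6$.
\end{itemize}
Let $\ep>0$ be small. Let $\Xi_0$ be smooth and odd, with $\Xi_0=0$ on $[0,1-\ep]$, $\Xi_0'>0$ on $(1-\ep,1]$ and $\Xi_0(1)=1$. The level curves of our density will be $\eta=h_\xi(s,t)$, where
\[
h_\xi=f+w\,\Xi,\qquad w=2p\int_0^tz^\flat\cdot\nu\,dt',\qquad\Xi=q\,\xi+(1-q)\,\Xi_0(\xi),
\]
and the pseudointerface $f(s,t)$ is still to be found. That is, with $\rho_g$ as in lemma \ref{sharp},
\[
\rho=\langle\rho_{h_\xi}\rangle .
\]
Where $r\ge6$ the profile is linear. Where $r\le5$ most level curves coincide, so that there is a jump of size $2(1-\ep)$. Where $r\le1$ the interface is sharp. By \eqref{flat}, $w=O^*(t)$ in $C^5$, and $w\ge c\sigma t$ where $r\ge2$.

Let $\Psi[f](s,\xi)$ be the stream function of $\rho$ evaluated on the curve $\eta=h_\xi$. In the notation of lemma \ref{sharp},
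\begin{equation}\label{Psi}
\Psi[f](s,\xi)=\frac12\int_{-1}^1\phi^{\sign(\xi-\xi')}_{h_{\xi'}}\big(s,h_\xi-h_{\xi'}\big)\,d\xi' .
\end{equation}
The differences $h_\xi-h_{\xi'}$ do not depend on $f$. Hence $f\mapsto\Psi[f](\cdot,\xi)$ is Lipschitz near zero from $h^k$ to $h^k$ for $2\le k\le4$, uniformly in $\xi$, $t$ and $\ep$. We put $\cP(f)=\langle\Psi[f]\rangle$.

Write $z=z^s\pa_sX+z^\eta\pa_\eta X$ and $\zeta=z^\eta-z^s\pa_sh_\xi$. We claim that \eqref{sub} holds for $t>0$ if
\begin{equation}\label{level}
\pa_s\Psi-\pa_th_\xi=\pa_s\big((1-\xi^2)\,\pa_\xi h_\xi\,z^s\big)+\pa_\xi\big((1-\xi^2)\zeta\big).
\end{equation}
Indeed, let $\varphi$ be a test function and $\Phi(s,\xi)=\varphi(X(s,h_\xi))$. The flux of $u$ through the curve $\eta=h_\xi$ is $\pa_s\Psi\,ds$. Averaging over $\xi$, we find that $\pa_t\rho+\nabla\cdot(\rho u)$ acts on $\varphi$ as $\iint(\pa_s\Psi-\pa_th_\xi)\Phi\,ds\,d\xi$. On the other hand $\rho=\xi$ on the curve $\eta=h_\xi$ wherever $\pa_\xi h_\xi>0$, and a change of variables gives
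\[
\int(1-\rho^2)z\cdot\nabla\varphi\,dx=\iint(1-\xi^2)\big(\pa_\xi h_\xi\,z^s\,\pa_s\Phi+\zeta\,\pa_\xi\Phi\big)\,ds\,d\xi .
\]
Where $\pa_\xi h_\xi=0$ we also have $\pa_\xi\Phi=0$, so the value of $\zeta$ there plays no role. This proves the claim.

We take $z^s$ independent of $\xi$, and set $m(s)=\langle(1-\xi^2)\pa_\xi\Xi\rangle>0$. The mean of \eqref{level} in $\xi$ is
\begin{equation}\label{mean}
\pa_tf=\pa_s\big(\cP(f)-m\,w\,z^s\big).
\end{equation}
Given \eqref{mean}, equation \eqref{level} is solved by
\begin{equation}\label{zeta}
(1-\xi^2)\zeta=\pa_tw\int_\xi^1\Xi\,d\xi'+\int_{-1}^\xi\mathcal R\,d\xi',\qquad
\mathcal R=\pa_s\Big(\Psi-\cP(f)-\big((1-\xi^2)\pa_\xi\Xi-m\big)wz^s\Big),
\end{equation}
and $\langle\mathcal R\rangle=0$.

\subsection{Part 2. The pseudointerface}

Where $w\ge c\sigma t$, an error $O^*(t^2)$ inside the bracket of \eqref{mean} can be absorbed by $z^s$. Near the sharp arcs, \eqref{mean} must be solved exactly.

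\begin{lemma}\label{pseudo}
For small $\ep$ and $T$ there are functions $f$ and $J$, continuous in time with values in $h^2$, such that
\[
\pa_tf=\pa_s\big(\cP(f)-m\,w\,z^\flat\cdot\tau-J\big).
\]
Moreover $f-tV$ and $J$ are $O^*(t^2)$ in $h^2$, and $J=0$ where $r\le2$.
\end{lemma}

\begin{proof}
Let $f^0=tV$ and
\[
f^1=\int_0^t\pa_s\big(\cP(f^0)-m\,w\,z^\flat\cdot\tau\big)\,dt' .
\]
By \eqref{Psi}, $\cP(f^0)=S(0)+O^*(t)$ in $h^4$, and $\pa_sS(0)=V$. So $f^1=f^0+O^*(t^2)$ in $h^3$. We look for $f=f^1+\pa_s(\chi_1\vartheta)$, where
\begin{equation}\label{par}
\pa_t\vartheta=\chi\big(\cP(f)-\cP(f^0)\big)-(1-\chi)|\pa_s|\vartheta,\qquad\vartheta(0)=0 .
\end{equation}
Since $\chi_1\chi=\chi$, such an $f$ solves the required equation with
\[
J=(1-\chi)\big(\cP(f)-\cP(f^0)+\chi_1|\pa_s|\vartheta\big).
\]

Write \eqref{par} as
\[
\pa_t\vartheta=A\vartheta+\mathcal N_t(\vartheta)+\chi\big(\cP(f^1)-\cP(f^0)\big),\qquad
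A\vartheta=\chi\,DS(0)\,\pa_s(\chi_1\vartheta)-(1-\chi)|\pa_s|\vartheta ,
\]
where $\mathcal N_t(0)=0$. On the support of $\chi$ we have $\cos\theta<-\frac12$. So by lemma \ref{sharp},
\[
A=-a(s)|\pa_s|+b(s)\pa_s+(\text{an operator bounded on }h^2),\qquad a=\chi|\cos\theta|+1-\chi\ge\tfrac12 ,
\]
with smooth coefficients. Such an operator generates an analytic semigroup in the little H\"older spaces and has continuous maximal regularity \cite{ES,Lu}. That is, the solution of $\pa_t\vartheta=A\vartheta+F$, $\vartheta(0)=0$, satisfies
\[
\sup_{[0,t]}\|\vartheta\|_{h^3}\le C_A\sup_{[0,t]}\|F\|_{h^2}\qquad(t\le1).
\]
The constant $C_A$ does not depend on $\ep$.

We claim that $\mathcal N_t:h^3\to h^2$ has Lipschitz constant at most $C\ep+o(1)$, where $o(1)\to0$ as $t$ and $\|\vartheta\|_{h^3}$ tend to zero. Let $\cP_0$ be defined like $\cP$, with $\Xi_0$ in place of $\Xi$. The two corresponding densities differ only where $r\ge5$, and there $f=f^1$. Their difference is thus independent of $\vartheta$, and it is $O^*(t)$ in $L^1$. Near the arcs $\{r\le4\}$ its stream function is harmonic, and is $O^*(t)$ with all its derivatives. Hence $\chi(\cP-\cP_0)$ has Lipschitz constant $o(1)$.

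By \eqref{Psi}, $\cP_0(f)$ is an average over pairs $(\xi,\xi')$. The pairs with $|\xi|,|\xi'|\le1-\ep$ contribute exactly $(1-\ep)^2S(f)$. The others have relative measure at most $2\ep$, and they contribute a map with Lipschitz constant $C\ep$. As $S$ is $C^1$, the claim follows.

Fix $\ep$ so small that the Lipschitz constant is below $1/(2C_A)$ in a small ball, for small $t$. The source term is $O^*(t^2)$ in $h^2$. The contraction principle in $C([0,T];h^3)$ gives a solution with $\vartheta=O^*(t^2)$ in $h^3$, and the bounds on $f$ and $J$ follow.
\end{proof}

\noindent\emph{Proof of theorem \ref{constr}.}
Take $f$ from lemma \ref{pseudo} and
\[
z^s=z^\flat\cdot\tau+\frac J{mw}=z^\flat\cdot\tau+O^*(t).
\]
The quotient is well defined because $J$ vanishes where $r\le2$. Then \eqref{mean} holds, and we define $\zeta$ by \eqref{zeta}.

By \eqref{Psi}, $\Psi=S(0)+O^*(t)$ in $C^1$ uniformly in $\xi$. Also $wz^s=O^*(t)$ in $C^1$. So $\mathcal R=O^*(t)$. Since $\mathcal R$ has zero mean, $|\int_{-1}^\xi\mathcal R|\le(1-\xi^2)O^*(t)$. Therefore
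\[
z=(z^\flat\cdot\tau)\,\tau+\frac{\pa_tw}{1-\xi^2}\Big(\int_\xi^1\Xi\,d\xi'\Big)\,\nu+O^*(t).
\]

Where $r\ge6$ we have $\Xi=\xi$ and $p=1$. This gives $z=z^\flat+O^*(t)$, which lies in $\operatorname{int}D$ by \eqref{flat}. Where $1\le r\le6$ we have $\pa_tw=o(1)$ and $0\le\int_\xi^1\Xi\le1-|\xi|$. This gives $z=\frac12(\tau\cdot e)\tau+o(1)$. The vectors $\frac12(\tau\cdot e)\tau$ form a compact subset of $\operatorname{int}D$, because $\sin\theta\ne0$ on these arcs. Where $r\le1$ there is no mixing zone.

Let $U$ be the image of $\{|\xi|<1,\ \pa_\xi h_\xi>0\}$ under $(s,\xi,t)\mapsto(X(s,h_\xi),t)$. It is open, and $|\rho|=1$ a.e.\ outside it. In $U$ the functions $\rho$ and $z$ are continuous. So is $u$, by dominated convergence, since it is an average of uniformly bounded fields, each continuous off its own curve. Thus $(\rho,z)$ is a strict subsolution.

Finally $h_\xi=tV+t\omega\xi+o(t)$ uniformly. On $\{r\le6\}$ this holds because $\omega=0$ and $w=o(t)$ there. So $\delta$ is supported in $\{|y|\le Ct\}$ and $\|\delta-\delta_\omega\|_1=o(t)$. In particular the initial data are attained. Also $z=z^\sharp+o(1)$ in $U$. These are the hypotheses of lemma \ref{linear}.\hfill$\Box$

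\section{Otto's relaxation and the stable regime}\label{scomp}

\noindent\emph{Proof of theorem \ref{compare}.}
(i) Such a subsolution would open with both speeds $c_*$ and $1+\cos\theta$ on an arc where $0<\theta<\pi/2$. This contradicts \eqref{three}.

(ii) The entropy solution of \cite{CFGe} is a subsolution with $z=e$. If $\Gamma$ is the graph of $f_0$, its level curves $\{\rho=\xi\}$ are the graphs of $f_0+t(f_1+2\xi)+o(t)$, uniformly in $\xi\in[-1,1]$, where $f_1=V/\cos\theta$. So lemma \ref{linear} applies with $\omega=2\cos\theta$ and $z^\sharp=e$, and
\[
\frac{G(t)}{t^2}\to\frac23\int_\Gamma2\cos^3\theta\,ds .
\]
The integrand is the value at $z=e$ of the function maximized in lemma \ref{mult}. Hence $2\cos^3\theta\le k$, with strict inequality where $\theta>0$. The limit is therefore smaller than $\cD_*$, and we conclude by theorem \ref{main}(iii).

(iii) If $\cD(\rho)<\cD_*$, a solution from theorem \ref{main}(ii) does the job. If $\cD(\rho)=\cD_*$, then $G/t^2\to\cD_*$. It is thus enough to find a mixing solution with $\limsup G/t^2>\cD_*$.

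Let $z_1^\sharp$ be the field used for theorem \ref{main}(ii). Let $0\le\phi\le1$ be a nonzero smooth function supported in $\{0<\theta<\pi/2\}$, and let $t_j=\ep^j$ with $\ep$ small. Let $0\le\psi\le1$ be continuous on $(0,1]$, supported in the intervals $[(1-\ep)t_j,t_j]$, with mean at least $\frac12$ on each. Apply theorem \ref{constr} to
\[
z^\sharp=z_1^\sharp+\psi(t)\phi(s)(e-z_1^\sharp).
\]
Then $t\omega-tc_*$ is $O(\ep^2t_j)$ for $t\le(1-\ep)t_j$, and it is $O(\ep t_j)$ for $t\le t_j$. Integrating \eqref{rates},
\[
\frac{G(t_j)}{t_j^2}\ge\cD_*+\frac\ep3\int_\Gamma c_*\,\phi\,(1-z_*\cdot e)\,ds-C\ep^2-o(1).
\]
The integral is positive because $z_*\neq e$ on the support of $\phi$. Take $\ep$ small and apply lemma \ref{close}.\hfill$\Box$

\begin{rem}
Let $\Gamma$ be a graph with the heavy fluid below. Then $\cD_*=0$. The classical Muskat solution \cite{CG} has $\|\delta\|_1=O(t^2)$, so \eqref{Gp} gives $\cD=0$, and it is maximally dissipative among all weak solutions. By theorem \ref{main}(iii), any subsolution which opens with a speed that is positive on some arc has $\cD<0$. Thus maximal dissipation rejects the linearly growing stable mixing zones of the kind found in \cite[Section 6]{CCF} and \cite{FS}. Maximal growth, by theorem \ref{growth}, would open them wherever the interface is tilted.
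\end{rem}

\appendix
\section{Estimates for the velocity}

Let $\mathcal G=\frac1{4\pi}\log(\cosh x_2-\cos x_1)$ be the Green function of $\Om$, so that $\cT g=-\nabla^\perp(\pa_1\mathcal G*g)$. For a small function $g$ on $\Gamma$, let $\rho_g$ be the two-phase density with interface $\eta=g(s)$. Let $\psi_g=-\pa_1\mathcal G*\rho_g$ be its stream function, and put
\[
\phi_g^\pm(s,Y)=\psi_g\big(X(s,g(s)+Y)\big)\quad(0\le\pm Y\le Y_0),\qquad S(g)=\phi^\pm_g(\cdot,0).
\]
The first lemma is classical, and we recall the argument.

\begin{lemma}\label{sharp}
For $k\ge2$ the maps $g\mapsto\phi_g^\pm$ are smooth from a neighbourhood of zero in $h^k$ to $h^k$. Moreover
\[
DS(0)=\cos\theta\,\cH+b(s)+\mathcal K ,
\]
where $\cH$ is the Hilbert transform in $s$, with $\pa_s\cH=|\pa_s|$, the function $b$ is smooth, and $\mathcal K$ is smoothing.
\end{lemma}

\begin{proof}
The function $\psi_g$ solves $\nabla\cdot(\nabla\psi_g+\rho_g(1,0))=0$. Pull this equation back by $(s,\eta)\mapsto(s,\eta+\chi_0(\eta)g(s))$, where $\chi_0$ is a cutoff equal to $1$ for $|\eta|\le Y_0$. We obtain a transmission problem in divergence form across the fixed curve $\Gamma$. Its coefficients are piecewise $h^{k-1}$ and depend smoothly on $g$. The first claim follows from the Schauder estimates and the implicit function theorem.

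The variation of $\rho_g$ at $g=0$ is $-2g$ times arclength on $\Gamma$. So the variation of $\psi_g$ is $\pa_1W$, where $W$ is the single layer potential of $2g$. On $\Gamma$ we have $\pa_1=\cos\theta\,\pa_s+\nu_1\pa_\nu$. Up to smoothing operators, $\pa_sW=\cH g$ and $\pa_\nu^\pm W=\pm g$. Moving the point of evaluation adds the term $g\,\pa_\eta^\pm\psi_0$.
\end{proof}

\begin{lemma}\label{thin}
For every profile $H$,
\[
\|\cT H_t+H_t\,(\tau\cdot e)\tau\|_2\le C_Ht .
\]
The constant depends only on the bound, the support and the Lipschitz constant of the profile.
\end{lemma}

\begin{proof}
Let $K=\chi_0(y)\int_{-\infty}^yH(s,y'/t)\,dy'$, where $\chi_0$ is a cutoff equal to $1$ near zero, so that $K$ is supported in $\cN$. Then $K=O(t)$ and $\nabla K=H_t\nu+O(t)$ uniformly. Since $\tau=-\nu^\perp$,
\[
\nabla\big(K\,\nu\cdot e\big)=H_t(\nu\cdot e)\nu+O(t),\qquad-\nabla^\perp\big(K\,\tau\cdot e\big)=H_t(\tau\cdot e)\tau+O(t),
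\]
with errors supported in $\cN$. The sum of the two main terms is $H_te$. Now apply $\mathbb P$, which annihilates the first field and fixes the second.
\end{proof}

\begin{lemma}[G\aa rding inequality]\label{garding}
Let $b$ be a Lipschitz vector field on $\cN$ which does not vanish. Define
\[
\cB=2\cT+e,\qquad a=|b|^{1/2},\qquad\cQ g=\frac12\Big(ag\,\frac b{|b|}+\cB(ag)\Big).
\]
Then for $g,h$ supported in $\cN$,
\[
\Big|B(g,h)-\int\cQ g\cdot\cQ h\Big|\le C\big(\|g\|_2\|h\|_{4/3}+\|h\|_2\|g\|_{4/3}\big).
\]
In particular \eqref{B1} holds.
\end{lemma}

\begin{proof}
The symbol $2\xi_2\xi/|\xi|^2-e$ of $\cB$ is a unit vector, so $\cB$ is an isometry of $L^2$. Therefore
\begin{align*}
\int\cQ g\cdot\cQ h&=\frac12\int|b|gh+\frac14\int\frac ba\cdot\big(g\,\cB(ah)+h\,\cB(ag)\big),\\
B(g,h)&=\frac12\int|b|gh+\frac14\int\frac ba\cdot\big(g\,a\cB h+h\,a\cB g\big).
\end{align*}
The difference involves only the commutator $[a,\cB]$ on $\cN$. The operator $\cB$ is a constant vector times the identity plus a singular integral with kernel $O(|x-x'|^{-2})$ on $\cN\times\cN$. So the kernel of the commutator is $O(|x-x'|^{-1})$. As $|x|^{-1}\in L^{4/3}_{loc}$, Young's inequality gives $\|[a,\cB]h\|_{L^2(\cN)}\le C\|h\|_{4/3}$.

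If $g,h$ are bounded with $L^1$ norms $O(t)$, their $L^2$ norms are $O(t^{1/2})$ and their $L^{4/3}$ norms are $O(t^{3/4})$. This gives \eqref{B1}.
\end{proof}

\end{document}
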